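\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\def\p{\partial}
\def\Tr{{\rm Tr}\,}
\def\F{{\cal F}}
\def\OO{{\mathbb O}}
\def\tW{\widetilde W}

\begin{document}

\title{\bf Ward identities for all integer rays of $W_{1+\infty}$,\\ their algebra and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized $\tW$ algebras were proposed as Ward identities for the WLZZ models on the positive integer rays of the $W_{1+\infty}$ algebra. In this paper, we derive Ward identities for all the integer rays: positive, negative and vertical. They hold with all couplings switched on and at arbitrary $\beta>0$, and they fix the partition function up to normalization. On the positive rays, this proves the conjectured $\tW$ constraints. On the negative rays, it gives explicit differential constraints of finite order. We prove that the constraints close under commutation, and find one formula for the structure operators at all spins. We also extend the Ward identities to the $(q,t)$-deformed models. The main tool is an intertwining relation for the Nazarov--Sklyanin Lax operator.
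\end{abstract}

\section{Introduction}

The $\tW$ algebras go back to the loop equations of the two-matrix model \cite{MMM,AS} and of the generalized Kontsevich model \cite{GKMU}. Drachov, Mironov and Popolitov \cite{DMP} attached such an algebra to each Hamiltonian on the commutative integer rays of $W_{1+\infty}$ \cite{MMMP}. For an $N\times N$ matrix $\Lambda$, with $p_k=\Tr\Lambda^k$ and ${\cal D}=\Lambda\frac{\p}{\p\Lambda}$, the generators and the Hamiltonians are
\begin{equation}\label{old}
({\cal D}^m\Lambda)^nf(p)=\sum_{k\ge1}\Lambda^k\,\tW^{(m,n)}_{k-n}f(p),\qquad
\hat H^{(m)}_n=\Tr({\cal D}^m\Lambda)^n,\qquad
\hat H^{(-m)}_{-n}=\Tr(\Lambda^{-1}{\cal D}^m)^n .
\end{equation}
Together with the Hamiltonians $\hat{\cal H}_n$ of the vertical ray, they generate three kinds of WLZZ partition functions \cite{WLZZ,Ch1,Ch2}:
\begin{equation}\label{three}
Z^{(m)}_n=e^{\frac1n\hat H^{(m)}_n}\cdot1,\qquad
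Z^{(-m)}_{-n}=e^{\frac1n\hat H^{(-m)}_{-n}}\cdot e^{\sum_k g_kp_k/k},\qquad
Z^{(0)}_n=e^{\frac1n\hat{\cal H}_n}\cdot e^{\sum_kg_kp_k/k}.
\end{equation}
The central claim of \cite{DMP} is that the first of them satisfies
\begin{equation}\label{conj}
\tW^{(m,n)}_kZ^{(m)}_n=(n+k)\frac{\p Z^{(m)}_n}{\p p_{n+k}},\qquad k\ge 1-n .
\end{equation}
The constraints for the other two, and the $\beta$-deformation, were left there as open problems.

The closest results known to us are as follows. At $\beta=1$, formula (\ref{conj}) was known for $m=1$ and for $n=1$ \cite{MMM,AMMN}. The general case is formulated as a conjecture in the detailed account \cite{Dr}, which also treats the vertical ray and points to its $\tW$ generators as a source of constraints. On the negative rays, constraints were found for $Z^{(-1)}_{-2}$ \cite{MMsc}.

At general $\beta$, the positive ray $m=1$ was treated with $\beta$-ensembles in \cite{MOP}. The positive rays also describe the $b$-Hurwitz numbers of Chapuy and Do{\l}\k{e}ga \cite{CD}, who obtained the evolution equations, i.e.\ the traced form of the constraints. Bonzom and Nador \cite{BN} derived the individual constraints for $n=1$, $m\le3$ and for $m=1$, $n\le3$ by computing their commutators directly, and expected the statement to hold in general. Chidambaram, Do{\l}\k{e}ga and Osuga \cite{CDO} settled $n=1$ for all rational weights. In the $(q,t)$-case, constraints are available for particular matrix models, see \cite{CM}. For general weights, there are equations that act on two sets of times simultaneously \cite{BBD}.

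Here we show that, for all $m$, $n$ and $\beta$, all three kinds of partition functions obey one equation,
\begin{equation}\label{main}
\boxed{\ LZ=\sum_{n\ge1}g_nY^nZ\ }
\end{equation}
where $L$ is the Lax operator of \cite{NS}, acting on polynomials in an extra variable $w$. The separate constraints are the coefficients of the powers of $w$. Only the operator $Y$ depends on the ray: it is given by (\ref{Yplus}), (\ref{Yvert}) and (\ref{Yminus}). The algebra of the constraints is (\ref{alg}), and the $(q,t)$-version of (\ref{main}) is (\ref{qtmain}).

In section 2, we rewrite the $\tW$ algebras in terms of $L$. Section 3 contains the intertwining relation. We apply it to the positive and vertical rays in section 4, and to the negative rays in section 5. The commutation relations are derived in section 6, and the $(q,t)$-deformation in section 7. Section 8 lists what remains open.

\section{$\tW$ algebras and the Lax operator}

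Let $\F=\mathbb C[p_1,p_2,\dots]$ and $\p_k=\p/\p p_k$. We grade $\F[w]$ by $\deg p_k=k$, $\deg w=1$, and put $\alpha=1/\beta>0$, $b=\alpha-1$. Let $\pi$ be the evaluation at $w=0$, and let $w^*F=(F-\pi F)/w$. The Lax operator \cite{NS} is
\begin{equation}\label{L}
L=\sum_{k\ge1}p_k\,(w^*)^k+\alpha\sum_{k\ge1}k\,w^k\p_k+b\,w\frac{\p}{\p w}.
\end{equation}
It preserves the degree, so it acts on finite-dimensional spaces. On the components of $F=\sum_kw^kF_k$,
\begin{equation}\label{rec}
(LF)_k=\sum_{r\ge1}p_rF_{k+r}+\alpha\sum_{r=1}^kr\,\p_rF_{k-r}+bk\,F_k .
\end{equation}

At $\alpha=1$, identify $w$ with $\Lambda$. For $f\in\F$ and $p_0=N$, one has
$$\frac{\p}{\p\Lambda}(\Lambda^af)=\sum_{r=0}^{a-1}p_r\Lambda^{a-1-r}f+\sum_{k\ge1}k\Lambda^{a+k-1}\p_kf .$$
Comparing with (\ref{L}), we get the dictionary
\begin{equation}\label{dict}
\frac{\p}{\p\Lambda}=w^*(L+N),\qquad \frac{\p}{\p\Lambda}\Lambda=L+N,\qquad \Tr=\pi(L+N).
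\end{equation}
Hence ${\cal D}^m\Lambda=w(L+N)^m$ and $\Lambda^{-1}{\cal D}^m=(L+N)^{m-1}w^*(L+N)$.

This suggests the following definitions for any $\alpha$ and any function $G$ (the weight):
\begin{equation}\label{defW}
\big(wG(L)\big)^nf=\sum_{k\ge1}w^k\,\tW^{(G,n)}_{k-n}f,\qquad
\hat H_nf=\pi L\big(wG(L)\big)^nf,\qquad
\hat H_{-n}f=\pi\big(G(L)w^*\big)^nLf .
\end{equation}
At $\alpha=1$ and $G(x)=(x+N)^m$, these are exactly the operators (\ref{old}), as follows from (\ref{dict}), $\pi w=0$ and $w^*f=0$. For polynomial $G$, repeated use of (\ref{rec}) computes them, which is the $\beta$-deformation of the recursive definition in \cite{DMP}. The positive operators in (\ref{defW}) are those of \cite{CD,BN}, up to normalization.

\section{The intertwining relation}

Let $P_R$ be the Jack functions with parameter $\alpha$, and let $Q_R$ be the dual basis \cite{Mac}. The content of the box $(i,j)$ is $c=\alpha(j-1)-(i-1)$. We allow any meromorphic weight $G$ without poles at the contents and at the eigenvalues of $L$. (These eigenvalues are themselves contents \cite{MM}, though we do not use this.) Define $O$ on $\F$ by
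\begin{equation}
O\,P_R=G_R\,P_R,\qquad G_R=\prod_{\square\in R}G\big(c(\square)\big).
\end{equation}
We claim that $O$ extends to a degree-preserving operator $\OO$ on $\F[w]$ such that
\begin{equation}\label{key}
\boxed{\ \OO\,w=w\,G(L)\,\OO,\qquad \OO\,L=L\,\OO\ }
\end{equation}
The first relation defines $\OO$, namely $\OO(w^kf)=(wG(L))^kOf$. The second one is the statement to prove. Related commutation relations for the cut-and-join operator are used in \cite{CD}, and a similar extension of the operator $\nabla$ is used in \cite{Me}.

We use the Cherednik operators in auxiliary variables $x_1,\dots,x_\ell$, with $s_{ij}$ the transpositions:
\begin{equation}\label{xi}
\xi_i=d_i-\sum_{j<i}s_{ij},\qquad d_i=\alpha x_i\frac{\p}{\p x_i}+\sum_{j\ne i}\frac{x_j}{x_i-x_j}(1-s_{ij}).
\end{equation}
They have the following standard properties \cite{KS,BF}.
\begin{itemize}
\item[(i)] The $\xi_i$ commute, and symmetric polynomials in them commute with all permutations.
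\item[(ii)] A symmetric polynomial in the $\xi_i$ multiplies $P_R$ by its value at $\xi_i=\alpha R_i+1-i$.
\item[(iii)] For $\Phi=\sigma x_1$, $\sigma=s_{\ell-1,\ell}\cdots s_{12}$, one has $\xi_i\Phi=\Phi\xi_{i+1}$ at $i<\ell$, and $\xi_\ell\Phi=\Phi(\xi_1+\alpha)$.
\end{itemize}

Fix a degree $d$ and take $\ell\ge d+2$. In degrees at most $d$, the substitution $w=x_1$, $p_k=\sum_ix_i^k$ identifies $\F[w]$ with the polynomials symmetric in $x_2,\dots,x_\ell$. Under this identification $\xi_1=L$ (cf.\ \cite{NS,SV}), since
\begin{equation}\label{xiL}
\xi_1(x_1^af)=\alpha a\,x_1^af+\alpha\sum_kk\,x_1^{a+k}\p_kf+\sum_{r=1}^a(p_r-x_1^r)\,x_1^{a-r}f .
\end{equation}

Only finitely many contents and eigenvalues of $L$ occur in these degrees. We may assume that $G$ does not vanish at them, because replacing $G$ with $G+\delta$ makes (\ref{key}) polynomial in $\delta$. Choose a polynomial $\varphi$ that agrees with a branch of $\log G$ to sufficiently high order at each of these points. Then $e^{\varphi(c)}=G(c)$ and $e^{\varphi(L)}=G(L)$. Choose a polynomial $\psi$ with $\psi(x+\alpha)-\psi(x)=\varphi(x)$, and put
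\begin{equation}
K=\sum_{i=1}^\ell\big(\psi(\xi_i)-\psi(1-i)\big).
\end{equation}
By (i), $K$ preserves the symmetry in $x_2,\dots,x_\ell$ and commutes with $L$. By (ii), $KP_R=\sum_{\square\in R}\varphi(c(\square))P_R$, so that $e^K=O$ on $\F$. By (iii), $K\Phi=\Phi(K+\varphi(\xi_1))$. Since $K$ commutes with $\sigma$, this means $Kw=w(K+\varphi(L))$. Therefore $e^Kw=wG(L)e^K$, i.e.\ $e^K=\OO$. This proves (\ref{key}). It also shows that $\OO$ is invertible when $G$ has no zeros at the contents and eigenvalues.

Checking separately on $\F$ and on $w\F[w]$, one finds two consequences:
\begin{equation}\label{key2}
\pi\,\OO=O\,\pi,\qquad w^*\,\OO=\OO\,G(L)\,w^* .
\end{equation}
On $\F$, one has $p_n=\pi Lw^n$ and $\alpha n\p_n=\pi(w^*)^nL$. Thus (\ref{key}) and (\ref{key2}) give the relations
\begin{equation}\label{conjH}
O\,p_n=\hat H_n\,O,\qquad \alpha n\,\p_n\,O=O\,\hat H_{-n},
\end{equation}
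which are familiar from the $W$-representations of \cite{Ch1,Ch2}.

\section{Ward identities on the positive and vertical rays}

Let $g_n$ be formal variables, and let $g(x)=\sum_ng_nx^n$. The Cauchy kernel is
$$\Gamma_g=\exp\Big(\sum_k\frac{g_kp_k}{\alpha k}\Big)=\sum_RQ_R\{g\}P_R\{p\}.$$
By (\ref{conjH}), the partition function of the positive branch is
\begin{equation}\label{Zplus}
Z_+=\exp\Big(\sum_n\frac{g_n\hat H_n}{\alpha n}\Big)\cdot1=O\,\Gamma_g=\sum_RG_R\,Q_R\{g\}P_R\{p\}.
\end{equation}
It is clear from (\ref{L}) that $L\Gamma_g=g(w)\Gamma_g$. Applying $\OO$ to this identity and using (\ref{key}), we obtain
\begin{equation}\label{Yplus}
\boxed{\ LZ_+=g(Y_+)\,Z_+,\qquad Y_+=w\,G(L)\ }
\end{equation}
or, in components,
\begin{equation}\label{comp}
\Big(\alpha k\,\p_k-\sum_{n\ge1}g_n\,\tW^{(G,n)}_{k-n}\Big)Z_+=0,\qquad k\ge1 .
\end{equation}
At $\alpha=1$, $G=(x+N)^m$ and $g(x)=x^n$, this is (\ref{conj}). For polynomial $G$, it gives the constraints expected in \cite{BN}, with no bound on $\deg G$ or on $n$. For $g(x)=g_1x$ and $G=G_1/G_2$, it becomes $G_2(L)w^*LZ_+=g_1G_1(L)Z_+$, which is the form found in \cite{CDO}.

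\paragraph{Uniqueness.} Any system of the form (\ref{main}), with $Y$ independent of $g$, has at most one solution in $\F[[g]]$ with a given value at $p=0$. Indeed, take the difference of two such solutions, and let $f$ be its term of lowest degree in $g$. Then $Lf=0$, i.e.\ $\p_kf=0$ for all $k$. Since $f$ vanishes at $p=0$, it is zero.

\paragraph{The vertical ray.} For a polynomial $\varphi$, let $K_\varphi$ be the operator that multiplies $P_R$ by $\sum_{\square\in R}\varphi(c(\square))$. Then $Z_0=e^{\tau K_\varphi}\Gamma_g$ is the function (\ref{Zplus}) with $G=e^{\tau\varphi}$. Hence
\begin{equation}\label{Yvert}
\boxed{\ LZ_0=g(Y_0)\,Z_0,\qquad Y_0=w\,e^{\tau\varphi(L)}\ }
\end{equation}
At each order in $\tau$ and $g$, these are differential equations of finite order.

At $\alpha=1$, the eigenvalue of $\hat{\cal H}_n$ given in \cite{DMP} equals, up to a constant independent of $R$,
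$$\sum_i\big[(R_i-i+N+1)^n-(R_i-i+N)^n-(N-i+1)^n+(N-i)^n\big].$$
Adding the boxes one at a time, we see that $\hat{\cal H}_n=K_{\varphi_n}+{\rm const}$, where
$$\varphi_n(x)=(x+N+1)^n-2(x+N)^n+(x+N-1)^n .$$
Thus (\ref{Yvert}) with $\varphi=\varphi_n$ and $\tau=1/n$ gives the Ward identities for the completed-cycle partition function $Z^{(0)}_n$.

\section{Ward identities on the negative rays}

Now let $G(x)=\sum_a\gamma_ax^a$ be a polynomial. Introduce a second set of couplings, $h(x)=\sum_{n\ge1}h_nx^n$, and the shift operator $S_h=\exp(\sum_nh_n\p_n)$. The partition function of the negative branch is
\begin{equation}\label{Zminus}
Z_-=\exp\Big(\sum_n\frac{h_n\hat H_{-n}}{\alpha n}\Big)\cdot\Gamma_g
=\sum_{R'\subset R}\ \prod_{\square\in R/R'}G\big(c(\square)\big)\ Q_R\{g\}\,P_{R/R'}\{h\}\,P_{R'}\{p\}.
\end{equation}
The second equality follows from $OZ_-=S_hZ_+$, which is a consequence of (\ref{conjH}). At $\alpha=1$, $G=(x+N)^m$ and $h(x)=x^n$, this is $Z^{(-m)}_{-n}$.

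Define two operators on $\F[w]$:
\begin{equation}\label{XM}
X=\sum_{n\ge1}h_n\,w^*\big(G(L)w^*\big)^{n-1},\qquad M=L+G(L)X=L+h\big(G(L)w^*\big).
\end{equation}
Then the Ward identities are
\begin{equation}\label{Yminus}
\boxed{\ LZ_-=g(Y_-)\,Z_-,\qquad Y_-=w\Big(1+\sum_{a,c\ge0}\gamma_{a+c+1}\,L^aXM^c\Big)\ }
\end{equation}
If finitely many $g_n$ and $h_n$ are non-zero, $g(Y_-)$ is a polynomial in $L$, $w$ and $w^*$. The constraints are then differential operators of finite order, computed by (\ref{rec}). By section 4, they determine $Z_-$ up to a factor independent of $p$.

To prove (\ref{Yminus}), write $Y_-=wB$. Since $M^k-L^k=\sum_{a+c=k-1}L^a(M-L)M^c$, and $G(L)$ commutes with $L$, we have
\begin{equation}\label{div}
G(M)=G(L)\,B .
\end{equation}
This divisibility is the reason why no inverse operators appear in (\ref{Yminus}).

The shift commutes with $w$, and $S_hL=L'S_h$ with $L'=L+h(w^*)$. Applying $S_h$ to (\ref{Yplus}) and using $S_hZ_+=\OO Z_-$, we get
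\begin{equation}\label{shifted}
\Big(L'-g\big(wG(L')\big)\Big)\,\OO\,Z_-=0 .
\end{equation}
By (\ref{key}) and (\ref{key2}), $L'\OO=\OO M$. Together with (\ref{div}), this gives
\begin{equation}\label{move}
w\,G(L')\,\OO=w\,\OO\,G(M)=w\,G(L)\,\OO\,B=\OO\,wB=\OO\,Y_- .
\end{equation}
Hence (\ref{shifted}) reads $\OO\,(M-g(Y_-))Z_-=0$. For generic $G$, the operator $\OO$ can be cancelled. Moreover, $MZ_-=LZ_-$, because $w^*Z_-=0$. This proves (\ref{Yminus}) for generic $G$. Each coefficient in (\ref{Yminus}) is a polynomial in the $\gamma_a$, so it holds for all $G$.

\paragraph{Examples.} Let $\alpha=1$ and $G=x+N$. Then $B=1+X$, and the dictionary (\ref{dict}) turns (\ref{Yminus}) into
$$\frac{\p Z_-}{\p\Lambda}=\sum_ng_n\Big(\Lambda+\sum_rh_r\Big(\frac{\p}{\p\Lambda}\Big)^{r-1}\Big)^{n-1}Z_- .$$
At $h(x)=x^2$, conjugation by $e^{p_2/2}$ gives the known constraints of \cite{MMsc}.

For the next ray, take $G=(x+u)(x+v)$ and $h(x)=h_1x$, at any $\alpha$. Then
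$$Y_-=w\Big(1+h_1\big[(L+u+v)w^*+w^*L\big]+h_1^2\,w^*G(L)w^*\Big).$$
If also $g(x)=g_1x$, the constraints reduce to $(1-g_1h_1)\,\alpha k\,\p_kZ_-=g_1\delta_{k,1}Z_-$. Thus $Z_-$ is proportional to $\exp\frac{g_1p_1}{\alpha(1-g_1h_1)}$.

\section{Commutation relations}

In this section, $Y$ is either $Y_+$ with entire $G$ (which includes $Y_0$), or $Y_-$ with polynomial $G$. The constraints $C_k$ are defined by
$$\big(L-g(Y)\big)f=C(w)f=\sum_{k\ge1}w^kC_kf,\qquad f\in\F .$$
To describe their commutators, we pass to $\F[w_1,w_2]$. Let $s$ exchange $w_1$ and $w_2$, let $L_1$ be the operator (\ref{L}) in the variable $w_1$, and let $\rho$ be the $\F$-linear operator
\begin{equation}\label{rho}
\rho\,(w_1^aw_2^c)=\sum_{i=0}^{c-1}w_1^i\,w_2^{a+c-i}.
\end{equation}
Let $Y^\epsilon$ be the result of substituting $(L_1+\epsilon\rho,\,w_1,\,w_1^*)$ for $(L,w,w^*)$ in the formula for $Y$. For a function of $\epsilon$, put
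$$\langle F\rangle=\frac{\alpha F(-1)+F(\alpha)}{1+\alpha},\qquad\text{so that}\qquad
\langle\epsilon\rangle=0,\quad\langle\epsilon^2\rangle=\alpha,\quad\langle\epsilon^3\rangle=\alpha b .$$
Define operators $\Delta^k_{ij}$ on $\F$ by
\begin{equation}\label{Delta}
\Delta=\big\langle g(Y^\epsilon)\big\rangle-g(Y^{\epsilon})\big|_{\epsilon=0},\qquad
\Delta\,(w_2^kf)=\sum_{i,j}w_1^iw_2^j\,\Delta^k_{ij}f .
\end{equation}
Then
\begin{equation}\label{alg}
\boxed{\ [C_i,C_j]=\sum_{k\ge1}\big(\Delta^k_{ij}-\Delta^k_{ji}\big)\,C_k\ }
\end{equation}
The structure operators are linear in $g$, so this is a closure of the non-trivial type required in \cite{BN}. The derivation consists of four steps.

\paragraph{Step 1: the initial relations.} For an operator $A=A_1$ on $\F[w_1,w_2]$, write $A_2=sA_1s$. We call $(A,y)$ a \emph{pair} if
\begin{equation}\label{pair}
[A_1+\epsilon s,\,A_2]=0,\qquad A_1y_2=y_2(A_1+\epsilon s),\qquad [y_1,y_2]=0 .
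\end{equation}
We call $(A,y,z)$ a \emph{triple} if, in addition,
\begin{equation}\label{triple}
z_2A_1=(A_1+\epsilon s)z_2,\qquad [z_1,z_2]=0,\qquad [z_1,y_2]=0 .
\end{equation}
The first relation in (\ref{pair}) is equivalent to
\begin{equation}\label{R1}
[A_1,A_2]=\epsilon\,(A_2-A_1)\,s .
\end{equation}

Put ${\cal L}=L_1+\epsilon\rho$. We claim that $({\cal L},w_1,w_1^*)$ is a triple at $\epsilon=-1$ and at $\epsilon=\alpha$. From (\ref{rho}), $\rho w_2=w_2(\rho+s)$, which is the second relation in (\ref{pair}). The first relation in (\ref{triple}) follows from it on multiples of $w_2$, and both its sides vanish on $\F[w_1]$. Only (\ref{R1}) is left to check.

Put $w_1=x_1$, $w_2=x_2$, and repeat (\ref{xiL}) for $x_1^ax_2^cf$. Only the term with $j=2$ in $d_1$ is affected, and it changes by $x_2^{a+1}(x_2^c-x_1^c)f/(x_1-x_2)$. Hence $d_1=L_1-\rho$, and $[\xi_1,\xi_2]=0$ gives (\ref{R1}) at $\epsilon=-1$.

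Now apply this result with $1/\alpha$ in place of $\alpha$. The automorphism $\omega:p_k\mapsto-p_k/\alpha$ commutes with $\rho$ and $s$, and (\ref{L}) shows that $-\alpha\,\omega L^{(1/\alpha)}\omega^{-1}=L^{(\alpha)}$. This gives (\ref{R1}) at $\epsilon=\alpha$.

\paragraph{Step 2: inserting a weight.} If $(A,y)$ is a pair, so is $(A,yG(A))$. Indeed, the operators $\eta_1=A_1+\epsilon s$ and $\eta_2=A_2$ commute. Their sum commutes with $s$, and so does their product, since $s\eta_1\eta_2s=\eta_2\eta_1$. Therefore $\Sigma=G(\eta_1)G(\eta_2)$ commutes with $s$:
\begin{equation}\label{Sigma}
\Sigma=G(A_1+\epsilon s)\,G(A_2)=G(A_2+\epsilon s)\,G(A_1).
\end{equation}
For $y'=yG(A)$, we get $y_1'y_2'=y_1y_2\Sigma$. This is invariant under conjugation by $s$, so $[y_1',y_2']=0$. The second relation in (\ref{pair}) is preserved because $G(A_2)$ commutes with $\eta_1$.

Similarly, let $(A,y,z)$ be a triple with $\Sigma$ invertible, and put $y'=yG(A)^{-1}$, $z'=G(A)z$. Then $(A,y',z')$ is a triple. The relations with $A_1$ are preserved for the same reason as before. The products $y_1'y_2'=y_1y_2\Sigma^{-1}$ and $z_2'z_1'=\Sigma z_2z_1$ are invariant under conjugation by $s$. Finally, (\ref{Sigma}) gives
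$$z_1'y_2'=y_2\,G(A_1+\epsilon s)\,G(A_2+\epsilon s)^{-1}z_1=y_2\,G(A_2)^{-1}G(A_1)\,z_1=y_2'z_1' .$$

\paragraph{Step 3: adding a potential.} Relations (\ref{pair}) and (\ref{triple}) imply
$$[A_1,y_2^n]=\epsilon\sum_{a=1}^{n}y_2^a\,y_1^{n-a}s,\qquad [A_1,z_2^n]=-\epsilon\sum_{a=0}^{n-1}z_2^a\,z_1^{n-a}s .$$
Subtract from each formula its conjugate by $s$. For $u=y$ and for $u=z$, the result is
$$[A_1,u_2^n]-[A_2,u_1^n]=\epsilon\,(u_2^n-u_1^n)\,s .$$
Hence (\ref{R1}) is preserved when a series in $y$ or a series in $z$ is added to $A$. In particular, a triple $(A,y,z)$ produces the pair $(A+h(z),y)$, since $[z_1,y_2]=0$.

\paragraph{Step 4: the constraints.} In the case of $Y_+$, step 2 shows that $({\cal L},Y^\epsilon)$ is a pair. In the case of $Y_-$, let ${\cal M}={\cal L}+h(G({\cal L})w_1^*)$. For generic $G$, steps 2 and 3 give the chain
$$({\cal L},w_1,w_1^*)\to\big({\cal L},\,w_1G({\cal L})^{-1},\,G({\cal L})w_1^*\big)\to\big({\cal M},\,w_1G({\cal L})^{-1}\big)\to\big({\cal M},\,w_1G({\cal L})^{-1}G({\cal M})\big).$$
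By the computation (\ref{div}), the last pair is $({\cal M},Y^\epsilon)$. Its relations are polynomial in the $\gamma_a$, so they hold for all $G$.

By step 3, relation (\ref{R1}) holds for ${\cal C}={\cal L}-g(Y^\epsilon)$ in the first case, and for ${\cal C}={\cal M}-g(Y^\epsilon)$ in the second. Apply it to $f\in\F$. Since $\rho$ vanishes on $\F[w_1]$, we have ${\cal C}_1f=C(w_1)f$ and ${\cal C}_2f=C(w_2)f$. Also ${\cal M}={\cal L}$ on $\F[w_2]$. In both cases, we obtain
$$(1-s)\big(L_1+\epsilon\rho-g(Y^\epsilon)\big)\,C(w_2)f=\epsilon\,\big(C(w_2)-C(w_1)\big)f,\qquad \epsilon=-1,\ \alpha .$$
Average over the two values of $\epsilon$. The terms $\epsilon\rho$ and the right-hand side drop out, and we are left with
$$(1-s)\,C(w_1)C(w_2)f=(1-s)\,\Delta\,C(w_2)f .$$
The coefficient of $w_1^iw_2^j$ is (\ref{alg}).

\paragraph{Consequences.} Take $Y=Y_+$ with $\deg G=m$, and $g(x)=g_nx^n$. The terms of order $g_n^2$ in (\ref{alg}) are the commutation relations of the generalized $\tW$ algebra itself:
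\begin{equation}
\big[\tW^{(G,n)}_{i-n},\tW^{(G,n)}_{j-n}\big]=-\sum_{k\ge1}\big(\Delta^k_{ij}-\Delta^k_{ji}\big)\Big|_{g_n=1}\,\tW^{(G,n)}_{k-n}.
\end{equation}
Since $\langle\epsilon\rangle=0$, every term of $\Delta$ contains at least two factors $\rho$. Thus the structure operators have degree at most $mn-2$ in the oscillators $p_k$, $\p_k$.

For $G=(x+N)^2$ and $n=1$, one has $\Delta=\alpha g_1w_1\rho^2$ and $\rho^2w_2^k=\sum_{a<k}(k-a)w_1^aw_2^{k-a}$. This gives the Virasoro relations $[C_i,C_j]=\alpha g_1(j-i)C_{i+j-1}$. For $G=(x+N)^3$ and $n=1$, one of the cubic cases of \cite{BN},
$$\Delta=\alpha g_1w_1\big(L_1\rho^2+\rho L_1\rho+\rho^2L_1+b\rho^3+3N\rho^2\big),$$
and, for instance, $[C_1,C_2]=\alpha g_1\big((3N+b)C_2+2\sum_{r\ge1}p_rC_{r+2}\big)$.

\section{The $(q,t)$-deformation}

Let $0<q,t<1$. Now $P_R$, $Q_R$ are the Macdonald functions, the content is $c=q^{j-1}t^{1-i}$, and
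$$\Gamma_g=\exp\Big(\sum_k\frac{1-t^k}{1-q^k}\frac{g_kp_k}{k}\Big).$$
We define $Z_+$ and $Z_-$ by the sums over partitions in (\ref{Zplus}) and (\ref{Zminus}), so that still $Z_+=O\Gamma_g$ and $OZ_-=S_hZ_+$. Partition functions of this type were studied in \cite{qt,BBD}.

The Lax operator is replaced with
\begin{equation}\label{qtL}
LF=\Big[\exp\Big(\sum_k\frac{1-t^{-k}}{k}\,p_kz^{-k}\Big)\widetilde F(z)\Big]_{\ge0}\Big|_{z=w/t},\qquad
\widetilde F(z)=F\big(qz;\ p_k+(q^k-1)z^k\big),
\end{equation}
where $[\ \cdot\ ]_{\ge0}$ keeps the non-negative powers of $z$. Operators of this kind were introduced in \cite{NS2}; see \cite{Mi} for their spectral theory. We again put $Y_+=wG(L)$. For polynomial $G$, we define $Y_-$ by the formula in (\ref{Yminus}), with
\begin{equation}\label{qtX}
X=\sum_{n\ge1}U_n\,w^*\big(G(L)w^*\big)^{n-1}L,\qquad M=L+G(L)X,
\end{equation}
where $U(x)=1+\sum_{n\ge1}U_nx^n=\exp\big(\sum_k\frac{t^k-1}{k}h_kx^k\big)$. The Ward identities are
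\begin{equation}\label{qtmain}
\boxed{\ Z_\pm\big(p_k+(q^{-k}-1)w^k\big)=\exp\Big(\sum_{n\ge1}\frac{1-t^n}{n\,q^n}\,g_n\,Y_\pm^n\Big)Z_\pm(p)\ }
\end{equation}
In contrast with the equations of \cite{BBD}, they contain no derivatives with respect to the couplings.

We first extend (\ref{key}). Following \cite{BF}, put
$$T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_{i,i+1}-1),\qquad
\xi_i=t^{i-\ell}\,T_i\cdots T_{\ell-1}\,\Omega\,T_1^{-1}\cdots T_{i-1}^{-1},$$
where $(\Omega f)(x)=f(qx_\ell,x_1,\dots,x_{\ell-1})$. Properties (i)--(iii) hold with the following changes \cite{BF}. In (i), the permutations are replaced with the $T_i$. In (ii), the point is $\xi_i=q^{R_i}t^{1-i}$. In (iii), $\sigma=t^{1-\ell}T_{\ell-1}\cdots T_1$ and $\xi_\ell\Phi=q\Phi\xi_1$.

To identify $\xi_1$, note that $\Omega F(x_1;p)=\widetilde F(x_\ell)$, that the coefficients of $\widetilde F(z)$ are symmetric, and that
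$$t^{-1}T_i\,\frac1{z-x_{i+1}}=\frac{1}{z-x_i}\cdot\frac{z-x_{i+1}/t}{z-x_{i+1}} .$$
Writing $\widetilde F(x_\ell)$ as a Cauchy integral over a large circle and applying $T_{\ell-1},\dots,T_1$ in turn, we get
$$\xi_1F=\oint\frac{dz}{2\pi i}\,\frac{\widetilde F(z)}{z-x_1/t}\prod_{j=1}^\ell\frac{z-x_j/t}{z-x_j}=LF\big|_{w=x_1}.$$
In particular, $L$ is invertible. We may therefore choose the polynomial $\varphi$ of section 3 with $\varphi(0)=0$, and solve $\psi(qx)-\psi(x)=\varphi(x)$. A polynomial is symmetric in $x_2,\dots,x_\ell$ exactly when $T_2,\dots,T_{\ell-1}$ act on it as $t$, so $K=\sum_i(\psi(\xi_i)-\psi(t^{1-i}))$ preserves this symmetry. The rest of the argument is unchanged, and (\ref{key}), (\ref{key2}) follow.

Now let $E(x)=\exp\big(\sum_n\frac{1-t^n}{nq^n}g_nx^n\big)$ and $V=\exp\big(\sum_k(q^{-k}-1)w^k\p_k\big)$. For $F=E(w)\Gamma_g$, one finds $\widetilde F=\Gamma_g$. For $F=Vf$ with $f\in\F$, one finds $\widetilde F=f$. Hence
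\begin{equation}\label{qtbase}
L\,E(w)\,\Gamma_g=\Gamma_g,\qquad L^{-1}f=Vf .
\end{equation}
Applying $\OO$ to the first identity gives $LE(Y_+)Z_+=Z_+$. By the second one, this is (\ref{qtmain}) for $Z_+$.

For the negative branch, (\ref{qtL}) gives $S_hL=L'S_h$ with $L'=U(w^*)L$. Therefore $L'\OO=\OO M$, where $M=U(G(L)w^*)L$ is the operator in (\ref{qtX}). Formulas (\ref{div}) and (\ref{move}) hold as before, and they lead to $ME(Y_-)Z_-=Z_-$. The operator $U(G(L)w^*)$ is invertible and fixes $Z_-$. Hence $LE(Y_-)Z_-=Z_-$, which is (\ref{qtmain}) for $Z_-$.

The solution is again unique up to normalization. Indeed, $\log V$ is locally nilpotent, so $Vf=f$ implies $\p_kf=0$ for all $k$, and the argument of section 4 applies.

\section{Concluding remarks}

In this paper, we obtained Ward identities that determine the WLZZ partition functions on all the integer rays, together with their $\beta$- and $(q,t)$-deformations. This proves (\ref{conj}) and solves the problems on the negative rays, the vertical ray and the $\beta$-deformation posed in \cite{DMP}. In every case, the identities are the image of an elementary identity for the Cauchy kernel under the operator $\OO$ and, on the negative rays, a shift of the times.

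The method of \cite{BN} needs the constraint algebra in order to prove the constraints. Here the two are derived independently, and (\ref{alg}) gives the algebra at all spins and for both branches. The auxiliary operators in the recursive definition of \cite{DMP} also get a simple meaning: by (\ref{dict}), they are the components of words in $L$, $w$ and $w^*$.

Several questions remain open. We have not derived the $(q,t)$-counterpart of (\ref{alg}). We have not treated the rational rays of \cite{MMMP}. Finally, all our statements concern formal series in $g$. It would be interesting to know which other solutions appear when the couplings are expanded around non-zero values.

\end{document}
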